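# Injectivity generates the searchable sets of univalent mathematics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The injectivity of universes is known to yield infinite types that are *compact*, or searchable: iterating a single extension problem gives a compact ordinal for every Brouwer code. We show that, for sets of sequences, this construction produces everything. If univalent type theory proves that a closed type is compact, then the range of any closed map from it to the Baire space is countable and compact. Moreover, a non-empty range has a definition for which Martin-Löf type theory proves that it is a retract of one of these ordinals. Up to homeomorphism, the non-empty ranges are exactly the successor ordinals below the proof-theoretic ordinal of Martin-Löf type theory. An upper bound of this kind was known for Gödel's system T, by a theorem of Normann.

We also show that the definable decidable properties of an arbitrary closed compact type of Martin-Löf type theory have only countably many ultrafilters, and that countability persists under propositional resizing. The main tool is a constraint on definable functionals of type three, obtained by applying the computability method to a reduced power of the set model.

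*Keywords:* injective types, compact and searchable types, univalent foundations, Cantor–Bendixson rank, proof-theoretic ordinal.

## 1. Introduction

A type $X$ is called *compact*, or *searchable*, when for every $p:X\to\mathbf 2$ we can either find a root of $p$ or show that there is none. Injective types were brought into univalent mathematics by Escardó [11] as a means of constructing infinite compact types [12], and de Jong and Escardó [8] have since settled the injectivity of a wide range of types. Here we return to the problem that prompted this theory: which sets are constructively searchable?

The known examples have a common origin. Because universes are injective, a sequence of types extends along the embedding of $\mathbb N$ into the type $\mathbb N_\infty$ of conatural numbers. If the given types are compact and pointed, then so is the sum of the extended family. Iterating along a Brouwer code $b$ gives a compact ordinal $\kappa\,b$. Escardó [12] points out that all the compact types he is able to construct are well-ordered. Yet compactness does not mention well-orders, and a theory with inductive types and univalent universes has many ways of defining a search procedure.

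We show that, among sets of sequences, there are no further examples. Let $X$ be a closed type that univalent type theory proves to be compact, and let $K\subseteq\mathbb N^{\mathbb N}$ be the range of a closed map on $X$, assumed non-empty.

1. The set $K$ is countable and compact. It has a definition for which Martin-Löf type theory, with function extensionality, proves that it is a retract of $\kappa\,b$ for a closed code $b$ (Theorem 5.3).
2. Up to homeomorphism, the sets $K$ that occur are exactly the successor ordinals below the proof-theoretic ordinal of Martin-Löf type theory (Theorem 5.4).

Thus one instance of injectivity generates all searchable sets up to retracts, and univalence contributes no new ones. We complement this with a result on compact types that need not embed in the Baire space (Theorem 6.1), and with one on impredicative foundations (Theorem 7.1).

The classification rests on a property of definable functionals. For a finite sequence $s$, let $p_s$ be the predicate whose roots are the sequences beginning with $s$. A search procedure for $K$ must distinguish $p_s$ from the constant predicate whenever $s$ begins an element of $K$. Theorem 4.1 says that a definable functional can do so only for $s$ in a scattered tree. To prove it, we assemble all the $p_s$ into one predicate in a reduced power of the set model, over a filter chosen to make this predicate computable in Tait's sense.

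### 1.1. Related work

With a continuity assumption on predicates, the Cantor space is searchable [9]. Without one, Escardó [10] constructed searchable sets of arbitrarily large rank below $\varepsilon_0$ in Gödel's system T, and conjectured that this is optimal. Normann [15] proved the conjecture: a closed set with a search functional definable in T is countable, with Cantor–Bendixson rank below $\varepsilon_0$. This is the closest earlier result, and the plans of Section 3 are akin to his evaluation trees.

Normann's proof uses Howard's ordinal analysis of the terms of T. Ours uses no ordinal assignment to terms, which is what lets it reach dependent types, W-types and univalent universes. It does not recover his sharper bound for T. To our knowledge, no upper bound was previously known for these type theories. The compactness of $\kappa\,b$, on which our lower bound rests, is due to Escardó [10, 12].

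We use known interpretations between type theories and set theories [1, 2, 4, 6, 17], and the algebraic form of the computability method [5, 7, 13]. Reduced powers of categorical models are a standard device (see e.g. [16]), as is the use of sheaf models to obtain derived rules [3]. The new ingredients are the choice of filter and its combination with computability.

### 1.2. Outline

- **Section 2** fixes the theories and states the known results that we use.
- **Section 3** introduces plans, which describe scattered trees, and relates them to compact ordinals.
- **Section 4** proves the theorem on definable functionals.
- **Section 5** classifies the searchable sets.
- **Section 6** treats arbitrary compact types.
- **Section 7** treats impredicative foundations.

## 2. Preliminaries

### 2.1. Theories and standard models

We write $\mathsf{ML}$ for intensional Martin-Löf type theory with $\mathbf 0,\mathbf 1,\mathbf 2,\mathbb N,+,\Pi,\Sigma$, W-types, identity types, a sequence of universes closed under these, and function extensionality. Adding univalence, propositional truncations and set quotients gives $\mathsf{UF}$, the foundation of [12].

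Unless stated otherwise, we reason about these theories in ZFC with a proper class of inaccessible cardinals. The *standard model* of $\mathsf{ML}$ is the model in sets, and that of $\mathsf{UF}$ is the model in cubical sets.

Put $\mathbb B:\equiv(\mathbb N\to\mathbb N)$. The *range* of a closed map $f:X\to\mathbb B$ is the subset of $\mathbb N^{\mathbb N}$ consisting of its values in the standard model. For $\mathsf{UF}$, these are its values on the vertices of $X$. The main case is the inclusion of a subtype, but $X$ may be any closed type in any universe.

We identify the finite sequences $s\in\mathbb N^*$ with numerical codes. We write $\alpha|m$ for the prefix of $\alpha$ of length $m$, and $s\prec\alpha$ if $s$ is a prefix of $\alpha$. Otherwise $s$ *leaves $\alpha$ at* $n$, where $n$ is the least index with $s_n\ne\alpha_n$.

A *spread* is a decidable set $T\subseteq\mathbb N^*$ that contains the empty sequence, is closed under prefixes, and contains a one-step extension of each of its members. Its type of *paths* is
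$$[T]:\equiv\Sigma(\alpha:\mathbb B),\Pi(m:\mathbb N),\ \alpha|m\in T.$$

### 2.2. Compact ordinals from injectivity

A type $X$ is *compact* if we have an element of
$$\Pi(p:X\to\mathbf 2),\ \big(\Sigma(x:X),\,p\,x=0\big)+\big(\Pi(x:X),\,p\,x=1\big).$$

Let $\mathbb N_\infty$ be the type of decreasing binary sequences, and let $j:\mathbb N\hookrightarrow\mathbb N_\infty$ send $n$ to $1^n0^\omega$. One of the injectivity structures of the universe [8, 11] extends a family $A:\mathbb N\to\mathcal U$ along $j$ by
$$(A/j)\,u:\equiv\Pi\big((n,-):\operatorname{fiber}_j(u)\big),\,A\,n.$$
*Brouwer codes* are generated by a constant $\mathsf Z$ and a constructor $\mathsf L$ taking a sequence of codes. We will not need the successor constructor of [12]. Define
$$\kappa\,\mathsf Z:\equiv\mathbf 1,\qquad \kappa(\mathsf L\,b):\equiv\Sigma(u:\mathbb N_\infty),\ \big((\kappa\circ b)/j\big)\,u.$$

**Theorem 2.1** (Escardó [10, 12]). *In $\mathsf{ML}$, the type $\kappa\,b$ is compact for every code $b$, and retracts and decidable subtypes of compact types are compact.*

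The first claim holds because $\mathbb N_\infty$ is compact, and pointed compact types are closed under sums and proposition-indexed products. The types $\kappa\,b$ are also ordinals under the lexicographic order [12].

The *height* of a code in the standard model is given by $h(\mathsf Z)=0$ and $h(\mathsf L\,b)=\sup_n(h(b_n)+1)$. We write $|\mathsf{ML}|$ for the supremum of the heights of closed codes of $\mathsf{ML}$. This is the usual *proof-theoretic ordinal*. Indeed, the branches of a closed code form a provably well-founded decidable tree, and recursion turns a provably well-founded decidable relation on $\mathbb N$ into a code whose height is at least its rank. By Gentzen's argument, $|\mathsf{ML}|$ is closed under addition and under $\beta\mapsto\omega^\beta$. For the strength of $\mathsf{ML}$ in set-theoretic terms, see [17, Corollary 6.7].

### 2.3. Three interpretations

Let $\mathsf{CZF}^*$ be constructive Zermelo–Fraenkel set theory with countable choice and a sequence $u_0\in u_1\in\cdots$ of inaccessible sets, that is, constructive Grothendieck universes closed under W-types [2, 17]. It holds in our metatheory if we read $u_k$ as $V_{\lambda_k}$, where $\lambda_k$ is the $k$-th inaccessible cardinal. The set-theoretic interpretation of any derivation of $\mathsf{ML}$, or of its extensional variant, can be defined and proved sound in $\mathsf{CZF}^*$ [2].

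**Theorem 2.2** (Cubical sets [4, 6]; see also [7] and [17, §6.3]). *The interpretation of any derivation of $\mathsf{UF}$ in cubical sets can be defined and proved sound in $\mathsf{CZF}^*$. The types $\mathbf 2$, $\mathbb N$ and $\mathbb B$ are constant presheaves, and $+$, $\Sigma$ and $\Pi$ are those of presheaves. An identity type between elements of a constant presheaf is inhabited exactly when they are equal.*

Set quotients are obtained here from pushouts and truncations [18].

**Theorem 2.3** (Sets as trees [1, 2, 20]). *Given a proof in $\mathsf{CZF}^*$, let $\mathbb M$ be the W-type of trees $\sup(A,k)$, with $A$ in a sufficiently large universe and $k:A\to\mathbb M$. Read sets as such trees, equality as bisimilarity, and the logic by propositions as types, so that $\exists$ is $\Sigma$ and $\vee$ is $+$.*

1. *The proof translates to a closed term of $\mathsf{ML}$.*
2. *The set $\omega$ is indexed by $\mathbb N$ without repetitions, and the functions $\omega\to\omega$ are the graphs of the elements of $\mathbb B$.*
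3. *In the standard model of $\mathsf{ML}$, the extensional collapse maps $\mathbb M$ onto some $V_\lambda$ and each $u_k$ in use to $V_{\lambda_k}$. The translation of a formula is inhabited exactly when the formula holds in $V_\lambda$.*

By a *model* we mean a category with families with the type formers of $\mathsf{ML}$ and extensional identity types. Every model interprets $\mathsf{ML}$. Models are the algebras of a finitary essentially algebraic theory, so they are closed under products and directed colimits.

**Theorem 2.4** (Computability, or sconing [5, 13]; see also [7]). *Let $\mathcal M$ be a model, and write $|A|$ for the set of closed terms of $\mathcal M$ of type $A$. Each closed type $A$ of $\mathsf{ML}$ has a family of sets $A^\bullet(a)$ of* witnesses*, for $a\in|A|$, and the interpretation of each closed term of $\mathsf{ML}$ has a witness. Dependent types have such families for every choice of terms and witnesses for their variables, and*
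$$\begin{aligned}
(\Pi(x:A),B)^\bullet(t)&=\textstyle\prod_{a\in|A|}\prod_{a'\in A^\bullet(a)}B^\bullet(a,a')(t\,a),\\
(\Sigma(x:A),B)^\bullet(a,b)&=\textstyle\sum_{a'\in A^\bullet(a)}B^\bullet(a,a')(b),\\
\mathbb N^\bullet(t)&=\{n\in\mathbb N\mid t\text{ is the numeral }n\},\\
\mathbf 2^\bullet(t)&=\{c\in\{0,1\}\mid t\text{ is the constant }c\},\\
(a=b)^\bullet(t)&=\{\star\mid a'=b'\},
\end{aligned}$$
*where $a'$ and $b'$ in the last line are the given witnesses for $a$ and $b$. For finitely many universes, and $\mathcal M$ contained in some $u_m$, this is provable in $\mathsf{CZF}^*$.*

A term with a witness is called *computable*. We recall the remaining clauses. A witness for a type $A$ in the $k$-th universe is a family $|A|\to u_{m+k}$. For $\mathbf 0$, $\mathbf 1$, $+$ and W-types, as for $\mathbb N$, witnesses are generated inductively by one rule for each constructor, which says that it takes computable arguments to a computable term. The eliminators are then computable by recursion on witnesses.

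**Corollary 2.5.** *For every closed boolean term of $\mathsf{ML}$, the theory $\mathsf{CZF}^*$ proves that it has the value that it takes in the standard model.*

*Proof.* Apply Theorem 2.4 to the syntactic model of the extensional theory. The term is judgementally equal there to $0$ or $1$, and $\mathsf{CZF}^*$ proves this derivation sound. ∎

## 3. Plans

The following definition and Lemma 3.2 can be read in either $\mathsf{ML}$ or $\mathsf{CZF}^*$.

**Definition 3.1** (Plan). *Plans* are generated inductively by $\mathsf{nil}$ and by $\mathsf{node}(\beta,(P_n)_n)$, where $\beta:\mathbb B$ and $(P_n)_n$ is a sequence of plans. We define by recursion the decidable relation of *covering* a finite sequence $s$.

- The plan $\mathsf{nil}$ covers nothing.
- The plan $\mathsf{node}(\beta,(P_n)_n)$ covers $s$ if either $s\prec\beta$, or $s$ leaves $\beta$ at $n$ and $P_n$ covers $s$.

The sequences $\beta$ occurring anywhere in a plan are its *centres*. A plan is *in* a set $C$ if all its centres belong to $C$. Its *shape* is the Brouwer code obtained by erasing the centres.

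**Lemma 3.2.** *For plans $P$ and $Q$ in $C$, there is a plan $P\oplus Q$ in $C$ that covers everything covered by $P$ or by $Q$.*

*Proof.* Put $\mathsf{nil}\oplus Q=Q$ and $\mathsf{node}(\beta,(P_n)_n)\oplus Q=\mathsf{node}(\beta,(P_n\oplus Q)_n)$. In the second case, a sequence is either a prefix of $\beta$, and so covered, or leaves $\beta$ at some $n$, and the induction hypothesis for $P_n$ applies. ∎

### 3.1. The filter

Let $I$ be $\mathbb N^*$ with one extra point $o$. For a plan $P$, put
$$N_P=\{o\}\cup\{s\in\mathbb N^*\mid P\text{ does not cover }s\}.$$
Then $N_{\mathsf{nil}}=I$ and $N_{P\oplus Q}\subseteq N_P\cap N_Q$. Define predicates $p_i:\mathbb B\to\mathbf 2$ for $i\in I$ by
$$p_o\,\alpha=1,\qquad p_s\,\alpha=0\iff s\prec\alpha.$$

The next lemma is the reason for this choice of filter. It says that a family converging along the filter eventually avoids the roots of these predicates.

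**Lemma 3.3** (in $\mathsf{CZF}^*$). *Let $Q$ be a plan in $C\subseteq\mathbb N^{\mathbb N}$, and let $(\alpha_i)_{i\in N_Q}$ be a family in $C$. Suppose that for each $n$ there is a plan $P_n$ in $C$ with $\alpha_i(n)=\alpha_o(n)$ for all $i\in N_Q\cap N_{P_n}$. Then there is a plan $P$ in $C$ such that $N_P\subseteq N_Q$ and $p_i\,\alpha_i=1$ for all $i\in N_P$.*

*Proof.* Choose the $P_n$ by countable choice, and put
$$P=\mathsf{node}(\alpha_o,(P_n)_n)\oplus Q.$$
The case $i=o$ is trivial. If $s\in N_P$, then $s\in N_Q$, and $s$ leaves $\alpha_o$ at some $n$ with $s\in N_{P_n}$. Hence $\alpha_s(n)=\alpha_o(n)\ne s_n$, so $s$ is not a prefix of $\alpha_s$. ∎

### 3.2. Sets covered by a plan

We first reason classically. We write $K^{(\gamma)}$ for the $\gamma$-th Cantor–Bendixson derivative of a space $K$.

**Lemma 3.4.** *Suppose that $P$ covers every prefix of every element of $K\subseteq\mathbb N^{\mathbb N}$, and that its shape has height $h$. Then the closure $\overline K$ is countable and compact, consists of centres of $P$, and satisfies $\overline K^{(h+1)}=\emptyset$.*

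*Proof.* Put $D(\mathsf{nil})=\emptyset$. For $P=\mathsf{node}(\beta,(P_n)_n)$, put
$$D(P)=\{\beta\}\cup\bigcup_n D_n,\qquad D_n=\{\alpha\in D(P_n)\mid\alpha\text{ first differs from }\beta\text{ at }n\}.$$
We show by induction that $D(P)$ has the properties claimed for $\overline K$. It is a countable set of centres. Each $D_n$ is compact and clopen in $D(P)$, and every neighbourhood of $\beta$ contains all but finitely many $D_n$. So $D(P)$ is compact. If $h_n$ is the height of the shape of $P_n$, then $h\ge h_n+1$, so $D(P)^{(h)}$ misses every $D_n$. It is therefore contained in $\{\beta\}$, and the next derivative is empty.

Next, if $P$ covers all sufficiently long prefixes of $\alpha$, then $\alpha\in D(P)$. Indeed, $P$ is a node, and either $\alpha=\beta$, or $\alpha$ first differs from $\beta$ at some $n$ and the induction hypothesis applies to $P_n$. Every prefix of a point of $\overline K$ is a prefix of a point of $K$. Hence $\overline K$ is a closed subset of $D(P)$. ∎

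The constructive counterpart is where injectivity enters.

**Theorem 3.5** (in $\mathsf{ML}$). *If a plan of shape $b$ covers every member of a spread $T$, then $[T]$ is a retract of $\kappa\,b$.*

*Proof.* For any plan $P$ of shape $b$, we define $d_P:\mathbb B\to\kappa\,b$ and $e_P:\kappa\,b\to\mathbb B$ by recursion. For $\mathsf{nil}$, take constant maps. For $P=\mathsf{node}(\beta,(P_n)_n)$, put
$$d_P\,\alpha:\equiv\big(u,\ \lambda(n,-).\,d_{P_n}\alpha\big),$$
where $u_k=1$ if and only if $\alpha$ and $\beta$ agree at all indices up to and including $k$. In the other direction, put
$$e_P(u,y)_k:\equiv\begin{cases}\beta_k&\text{if }u_k=1,\\ e_{P_n}(y\,(n,-))_k&\text{if }u_k=0,\end{cases}$$
where in the second case $n\le k$ is the unique number with $j\,n=u$.

We claim that if $P$ covers $\alpha|m$, then $e_P(d_P\,\alpha)_k=\alpha_k$ for all $k<m$. This is vacuous for $\mathsf{nil}$. For a node, let $u$ be the first component of $d_P\,\alpha$. If $u_k=1$, then both sides are $\beta_k$. Otherwise $u=j\,n$ with $n\le k<m$. Then $\alpha|m$ leaves $\beta$ at $n$, so $P_n$ covers it, and the induction hypothesis applies.

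For the given plan, it follows that $e_P(d_P\,\alpha)=\alpha$ for every path $\alpha$ of $T$. Define $r:\mathbb B\to[T]$ digit by digit: copy the next digit of the argument if this stays in $T$, and otherwise take the least digit that does. Then $r$ fixes paths, so $r\circ e_P$ is a retraction of the restriction of $d_P$ to $[T]$. ∎

## 4. Definable functionals

We fix the following closed data of $\mathsf{ML}$:

- a type $A$ and a binary type family $R$ on $A$;
- a term $\Phi:\mathrm{Pred}\to\mathbf 2$, where
$$\mathrm{Pred}:\equiv\Sigma(p:A\to\mathbf 2),\ \Pi(a,a':A),\ R\,a\,a'\to p\,a=p\,a';$$
- a sequence of terms $g_n:A\to\mathbb N$.

We use the same letters for their interpretations in the set model, and we define $g:A\to\mathbb N^{\mathbb N}$ there by $g(a)(n)=g_n(a)$. We assume that $g\,a=g\,a'$ whenever $R\,a\,a'$ is inhabited. Then each $p_i\circ g$ is an element of $\mathrm{Pred}$ in a unique way.

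**Theorem 4.1.** *There is a plan $P$ in the range of $g$ such that*
$$\Phi(p_s\circ g)=\Phi(\lambda a.\,1)$$
*for every $s$ not covered by $P$. If the $g_n$ are the coordinates of one closed term $A\to\mathbb B$, then this is provable in $\mathsf{CZF}^*$.*

Note that nothing is assumed about what $\Phi$ computes, and that $A$ may live in any universe.

*Proof.* The argument is constructive. For the last claim we restrict to the finitely many universes that occur in the data, so that all models considered lie in some $u_m$.

*The reduced power.* Let $\mathcal S$ be the set model and $C$ the range of $g$. By Lemma 3.2, the sets $N_P$, for plans $P$ in $C$, are directed under reverse inclusion. Let $\mathcal Q$ be the colimit of the powers $\mathcal S^{N_P}$ along the restriction maps. This is a model, and the diagonal $\mathcal S\to\mathcal Q$ is a morphism of models. Hence closed types and terms of $\mathsf{ML}$ are interpreted in $\mathcal Q$ by constant families.

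It follows that a closed term of $\mathcal Q$ of such a type is represented by a family, indexed by some $N_P$, of elements of the corresponding set. Two families represent the same term exactly when they agree on some $N_{P'}$, and application is pointwise. We apply Theorem 2.4 to $\mathcal Q$.

*A computable predicate.* The family $(p_i\circ g)_{i\in I}$ represents a closed term $(p,e)$ of $\mathcal Q$ of type $\mathrm{Pred}$. We show that it is computable.

Let $\xi$ be a computable term of type $A$, represented by $(\xi_i)_{i\in N_Q}$. Each $g_n$ is a closed term of $\mathsf{ML}$, and so is computable. Hence $g_n\,\xi$ is a numeral in $\mathcal Q$. This means that $g_n(\xi_i)$ is independent of $i$ on $N_Q\cap N_{P_n}$, for some plan $P_n$ in $C$. As this set contains $o$, the common value is $g_n(\xi_o)$. Lemma 3.3, applied to the family $(g\,\xi_i)_i$, now gives
$$p\,\xi=1\quad\text{in }\mathcal Q.$$

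Thus the function that sends every $\xi$ and every witness for $\xi$ to $1\in\mathbf 2^\bullet(p\,\xi)$ is a witness for $p$. A witness for $e$ has to show that this function takes equal values at related computable arguments, which holds because it is constant.

*Conclusion.* The term $\Phi$ is computable, so $\Phi(p,e)$ equals $0$ or $1$ in $\mathcal Q$. That is, $\Phi(p_i\circ g)$ is independent of $i$ on some $N_P$. Since $o\in N_P$ and $p_o\circ g=\lambda a.\,1$, this plan is as required. ∎

## 5. The searchable sets

### 5.1. Removing univalence

**Definition 5.1.** A map $g:A\to\mathbb B$ is *searchable* if, for every $p:A\to\mathbf 2$ such that $g\,a=g\,a'$ implies $p\,a=p\,a'$, we can either find a root of $p$ or show that there is none.

Any map with compact domain is searchable.

**Lemma 5.2.** *Let $f:X\to\mathbb B$ be a closed map of $\mathsf{UF}$ with $X$ provably compact. Then its range is the range of a closed map of $\mathsf{ML}$ that is provably searchable.*

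*Proof.* We first work in $\mathsf{CZF}^*$, using Theorem 2.2. Let $K$ be the range of $f$, and let $q:K\to\{0,1\}$. Every cube of $X$ has a vertex, and $f$ takes the same value on both because its codomain is constant. So $x\mapsto q(f\,x)$ is a map of cubical sets $X\to\mathbf 2$. Applying the interpretation of the compactness proof to it gives a global element of one of the two summands. Hence $\mathsf{CZF}^*$ proves
$$\forall q:K\to\{0,1\}.\ (\exists\alpha\in K.\ q\,\alpha=0)\vee(\forall\alpha\in K.\ q\,\alpha=1).\tag{$*$}$$

Now apply Theorem 2.3. The set $K$ becomes a closed tree $\sup(A,k)$. The proof that $K\subseteq\omega^\omega$ gives a closed map $g:A\to\mathbb B$ such that $k\,a$ is bisimilar to the graph of $g\,a$. By function extensionality, $k\,a$ and $k\,a'$ are bisimilar if and only if $g\,a=g\,a'$.

A predicate $p$ as in Definition 5.1 therefore defines a set-theoretic function on $K$, whose graph consists of the pairs $(k\,a,p\,a)$. The translation of $(*)$ then shows that $g$ is searchable. Its range is that of $f$ by Theorem 2.3(3). ∎

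### 5.2. The classification

A closed term $T:\mathbb N^*\to\mathbf 2$ *represents* a set $K\subseteq\mathbb N^{\mathbb N}$ if, for each finite sequence $s$, the theory $\mathsf{ML}$ proves $s\in T$ when $s$ is a prefix of an element of $K$, and proves $s\notin T$ otherwise.

**Theorem 5.3.** *The following are equivalent for a non-empty set $K\subseteq\mathbb N^{\mathbb N}$.*

1. *$K$ is the range of a closed map of $\mathsf{UF}$ whose domain is provably compact.*
2. *$K$ is the range of a closed map of $\mathsf{ML}$ whose domain is provably compact.*
3. *$K$ is topologically closed, and is represented by some $T$ that $\mathsf{ML}$ proves to be a spread covered by a closed plan.*
4. *$K$ is topologically closed, and is represented by some $T$ for which $\mathsf{ML}$ proves that $T$ is a spread and that $[T]$ is a retract of $\kappa\,b$, for a closed code $b$.*

*Such a set is countable and compact.*

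*Proof.* We show that each of (1) and (2) implies (3), that (3) implies (4), and that (4) implies both (1) and (2).

(1) or (2) ⇒ (3). In either case, using Lemma 5.2 for the first, $K$ is the range of a provably searchable closed map $g:A\to\mathbb B$ of $\mathsf{ML}$. Let $R\,a\,a'$ be $g\,a=g\,a'$. Let $\Phi:\mathrm{Pred}\to\mathbf 2$ return $0$ if the search finds a root and $1$ otherwise. In $\mathsf{CZF}^*$, define the decidable set
$$T_0=\{s\mid\Phi(p_s\circ g)=0\}.$$
By soundness of the set model, $\mathsf{CZF}^*$ proves that $T_0$ is the set of prefixes of the elements of the range of $g$. By Corollary 2.5, it decides each individual statement $s\in T_0$ correctly. In particular it proves that the empty sequence is in $T_0$, and hence that $T_0$ is a spread.

We have $\Phi(\lambda a.\,1)=1$, and covering is decidable. So by Theorem 4.1, $\mathsf{CZF}^*$ proves that some plan in the range of $g$ covers every member of $T_0$. Reading this classically, Lemma 3.4 shows that $\overline K$ is countable and compact, and consists of points of $K$. Hence $K=\overline K$.

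We now translate these proofs by Theorem 2.3. The characteristic function of $T_0$ gives a closed term $T$ that represents $K$ and is provably a spread.

It remains to turn the set-theoretic plan into a type-theoretic one. Encode type-theoretic plans as trees in $\mathbb M$ by recursion. The encodings form a set, indexed by the type of plans. This set contains $\mathsf{nil}$. It is closed under $\mathsf{node}$, because under propositions as types a sequence of its members comes with a sequence of indices. It therefore contains all set-theoretic plans. By induction on plans, the encoding preserves and reflects covering. So we obtain a closed plan that provably covers $T$.

(3) ⇒ (4). This is Theorem 3.5.

(4) ⇒ (1) and (2). By Theorem 2.1, the type $[T]$ is compact in $\mathsf{ML}$, and hence in $\mathsf{UF}$. In both standard models, $T$ is interpreted as the set of prefixes of the elements of $K$. As $K$ is closed, it is the range of the projection $[T]\to\mathbb B$. ∎

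### 5.3. Homeomorphism types

We use the theorem of Mazurkiewicz and Sierpiński [14]: a non-empty countable compact metrizable space is either finite, or homeomorphic to the ordinal $\omega^\beta\cdot n+1$, where its $\beta$-th derivative is the last non-empty one and has $n$ points.

**Theorem 5.4.** *A space is homeomorphic to a set satisfying the conditions of Theorem 5.3 if and only if it is homeomorphic to a successor ordinal below $|\mathsf{ML}|$, with the order topology.*

*Proof.* Let $K$ satisfy condition (3), and let $h<|\mathsf{ML}|$ be the height of the shape of the closed plan. Then $K^{(h+1)}=\emptyset$ by Lemma 3.4. So $K$ is homeomorphic to a successor ordinal below $\omega^{h+1}$, and $\omega^{h+1}<|\mathsf{ML}|$.

For the converse, define $g_b:\kappa\,b\to\mathbb B$ in $\mathsf{ML}$ by $g_{\mathsf Z}\,\star=0^\omega$ and
$$g_{\mathsf L b}(u,y)_k=\begin{cases}1&\text{if }u_k=1,\\0&\text{if }u=j\,k,\\ g_{b_n}(y\,(n,-))_{k-n-1}&\text{if }u=j\,n\text{ with }n<k.\end{cases}$$
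In the standard model, the ranges $K_b$ of these maps satisfy
$$K_{\mathsf L b}=\{1^\omega\}\cup\bigcup_n 1^n0\,K_{b_n}.$$

Fix a primitive recursive $\pi:\mathbb N\to\mathbb N$ that takes every value infinitely often. Put $\mathsf Z^\dagger=\mathsf Z$ and $(\mathsf L\,b)^\dagger=\mathsf L(\lambda n.\,(b_{\pi n})^\dagger)$. We claim that the $h(b)$-th derivative of $K_{b^\dagger}$ is non-empty. This is clear for $\mathsf Z$. For $\mathsf L\,b$, the induction hypothesis shows that, for each $k$, the point $1^\omega$ is a limit of other points of the $h(b_k)$-th derivative. It thus lies in the $(h(b_k)+1)$-th derivative for every $k$, and hence in the $h(\mathsf L\,b)$-th.

Given $\gamma+1<|\mathsf{ML}|$, choose a closed code $b$ with $h(b)>\gamma$. By Theorems 2.1 and 5.3, the set $K_{b^\dagger}$ is countable and compact. By the claim, it is homeomorphic to an ordinal greater than $\omega^{h(b)}$, and so it has a clopen subset $K$ homeomorphic to $\gamma+1$.

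By compactness, $K$ is the intersection of $K_{b^\dagger}$ with a finite union of basic clopen sets. It is therefore the range of the restriction of $g_{b^\dagger}$ to a closed decidable subtype of $\kappa\,b^\dagger$. This subtype is compact by Theorem 2.1, so $K$ satisfies condition (2). ∎

**Remark 5.5.** The upper bound does not require a proof of correctness within the theory. Let $\Phi:(\mathbb B\to\mathbf 2)\to\mathbf 2$ be a closed term of $\mathsf{ML}$, and let $K$ be a closed set. Suppose only that, in the standard model, $\Phi\,p=1$ exactly when $p$ has no root in $K$. Apply Theorem 4.1 to the identity map of $\mathbb B$, and translate as in the proof of Theorem 5.3. This gives a closed plan covering the prefixes of $K$, so $K$ is homeomorphic to an ordinal below $|\mathsf{ML}|$. This is the direct analogue of Normann's theorem.

## 6. Decidable properties of arbitrary compact types

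Injective types have no non-trivial decidable properties unless weak excluded middle holds [8]. Compact types can have infinitely many, but the definable ones are severely constrained. The closed terms $X\to\mathbf 2$ of $\mathsf{ML}$ define a Boolean algebra of subsets of the standard interpretation of a closed type $X$.

**Theorem 6.1.** *If $\mathsf{ML}$ proves that $X$ is compact, then this Boolean algebra has only countably many ultrafilters, and each of them is the set of definable decidable properties of some point of $X$.*

In particular, the algebra contains no infinite independent family. The type $X$ is arbitrary: it may be a subtype of a higher function type, or involve universes.

*Proof.* Enumerate all closed terms $g_n:X\to\mathbf 2$, regarded as maps into $\mathbb N$. Let $R$ be the identity type, and let $\Phi$ be given by the compactness proof. By Theorem 4.1, some plan in the range of $g$ covers all prefixes of the elements of that range. By Lemma 3.4, the range is countable and closed.

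An ultrafilter determines a binary sequence, by recording which $g_n$ it contains, and is determined by it. Finite intersections of its members are non-empty, so every prefix of this sequence is a prefix of some $g\,x$. As the range is closed, the sequence itself is of the form $g\,x$. ∎

We cannot expect countability of the points themselves, even for *totally separated* types, whose points are separated by maps into $\mathbf 2$.

**Counterexample 6.2.** In $\mathsf{UF}$, let $\mathrm{Ord}$ be the type of ordinals in the first universe, and let $E$ be the proposition expressing excluded middle in the second. Assuming $E$, the type $\mathrm{Ord}$ has decidable equality. It is also pointed and compact, as we can select the least root of a predicate. Pointed compact types are closed under proposition-indexed products, and totally separated types under all products [12]. So the closed type $E\to\mathrm{Ord}$ is provably compact and totally separated. In a model of excluded middle it is equivalent to $\mathrm{Ord}$, which is uncountable.

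## 7. Impredicative foundations

The filter of Section 3.1 also gives a single topological model that refutes the compactness of every closed set that is not countable and compact. Let $\mathbb X=I\cup\{*\}$, where the points of $I$ are isolated and the basic neighbourhoods of $*$ are the sets $N_P\cup\{*\}$, for arbitrary plans $P$.

**Theorem 7.1.** *Let $K\subseteq\mathbb N^{\mathbb N}$ be closed, and let $\underline K$ be the sheaf of continuous $K$-valued functions on $\mathbb X$. Suppose that, in the topos of sheaves on $\mathbb X$, the statement $\forall\alpha\in\underline K.\ p\,\alpha=1$ is decidable for every $p:\underline K\to\mathbf 2$. Then $K$ is countable and compact.*

*Proof.* For an open set $U$ and a continuous $\xi:U\to K$, define $p\,\xi:U\to\{0,1\}$ by $i\mapsto p_i(\xi\,i)$ and $*\mapsto1$. If $*\in U$, then each digit of $\xi$ is constant on a neighbourhood of $*$, and every such neighbourhood contains $o$. So $p\,\xi$ is continuous by Lemma 3.3. This defines a map of sheaves $p:\underline K\to\mathbf 2$.

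By assumption, there is a basic neighbourhood $N_P\cup\{*\}$ on which either $\forall\alpha.\ p\,\alpha=1$ or its negation holds. On the open set $\{i\}$, this statement says that $p_i$ has no root in $K$, which is true for $i=o$. Hence it is true for all $i\in N_P$. So $P$ covers every prefix of every element of $K$, and Lemma 3.4 applies. ∎

**Corollary 7.2.** *Let $T$ be a primitive recursive tree. Suppose that $[T]$ is provably compact in intuitionistic higher-order arithmetic, or in $\mathsf{ML}$ with univalence and propositional resizing. Then the set of paths of $T$ is countable and compact.*

*Proof.* The first theory is interpreted in sheaves on $\mathbb X$. The second is interpreted in every Grothendieck $\infty$-topos [19], in particular in $\infty$-sheaves on $\mathbb X$, whose $0$-truncated objects are the ordinary sheaves. In both cases $[T]$ is interpreted as $\underline K$, where $K$ is the set of paths of $T$. ∎

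## 8. Discussion

For the predicative theories $\mathsf{ML}$ and $\mathsf{UF}$, Theorems 5.3 and 5.4 determine the searchable sets of sequences completely. Under propositional resizing we have proved countability, but no bound on the rank. We leave open whether the proof-theoretic ordinal is again the exact bound.

In the other direction, plans form a W-type, so our argument does not give the sharp bound for type theory without W-types, where one expects $\Gamma_0$.

Counterexample 6.2 suggests that a classification of all compact totally separated types would have to use injectivity along arbitrary propositions, and not only along $\mathbb N\hookrightarrow\mathbb N_\infty$. We do not know what form it should take.

The results of this paper have not been formalized in a proof assistant.
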